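# Maximal Diameter Theorem for Reversible Finsler Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng's theorem says that a complete Riemannian $n$-manifold with $\mathrm{Ric}\ge n-1$ and diameter $\pi$ is the unit sphere. Its known Finsler versions need a further hypothesis on a volume form, such as vanishing S-curvature. We prove Cheng's theorem for all reversible Finsler three-manifolds, with no further hypothesis. In every higher dimension we prove it when the norm at one end of a diameter is axially symmetric or nearly Euclidean. The proof averages the Raychaudhuri equation over all geodesics leaving a point, and transports the average using a conserved quantity supplied by reversibility. In dimension four and above, the case of an arbitrary norm is left open.

## 1 Introduction

### 1.1 Introduction for physicists

Set off a flash of light in a medium where the speed of light depends on both position and direction. Travel time then defines a Finsler metric, and light rays are its geodesics. The metric is *reversible* if every path takes equally long in both directions.

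Positive Ricci curvature focuses the rays. If $\mathrm{Ric}\ge n-1$, then the flash has reached every point by time $\pi$. We ask about the borderline case:

$$\textbf{question:}\quad\text{if some point stays dark until time }\pi\text{, must the medium be a round sphere?}$$

Two examples show what is at stake. On the unit sphere, all rays from the north pole meet at the south pole at time $\pi$. The same happens on the two-sphere if a wind blows around the polar axis. The wind gives Katok's metrics, which have constant curvature $1$ but are not Riemannian [Ka, BRS]. They are also not reversible, so we restrict the question to reversible media.

For Riemannian metrics the answer is yes, by Cheng's theorem [Ch]. The usual proof shows that the curvature equals $1$ along every ray of the flash, and this determines a Riemannian metric. It does not determine a Finsler metric, because at a typical point these rays sample only the radial direction. Our task is to extend the information to all the other directions.

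### 1.2 Introduction for mathematicians

Finsler metrics in this paper are $C^\infty$ off the zero section and strongly convex. Ricci curvature is the ordinary, unweighted trace of the flag curvature. We assume $n\ge3$ and write $m=n-1$.

**Theorem 1.** *Let $(M^n,F)$ be a complete connected reversible Finsler manifold with $\mathrm{Ric}\ge n-1$, and suppose that $d(p,q)=\pi$. Assume one of the following:*

1. *$n=3$.*
2. *In some linear coordinates on $T_pM$, the norm $F_p$ is invariant under $O(n-1)$.*
3. *For some inner product $g_0$ on $T_pM$, the fundamental tensors of $F_p$ satisfy $(1+\varepsilon_n)^{-1}g_0\le g_v\le(1+\varepsilon_n)g_0$ for all $v\neq0$. Here $\varepsilon_n>0$ depends only on $n$.*

*Then $F$ is Riemannian and $(M,F)$ is the unit sphere.*

Dimension three is the first in which a Ricci bound is weaker than a flag curvature bound. Case 2 contains every reversible $(\alpha,\beta)$-metric. Case 3 contains every reversible metric that is $C^2$-close to a Riemannian one. Both conditions concern a single tangent space.

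The bound $\operatorname{diam}\le\pi$ is due to Auslander [Au]. Earlier rigidity results rest on volume comparison, which involves the S-curvature of a volume form [Sh1] or a weighted Ricci curvature [Oh]. Kim and Yim [KY] proved Cheng's theorem for reversible metrics with vanishing S-curvature. Yin and He [YH] proved a version under a lower bound on the $n$-weighted Ricci curvature, which also forces the S-curvature to vanish. Our argument chooses no volume form on $M$. Its last step is the following theorem, whose two-dimensional case is due to Bryant [Br].

**Theorem (Kim–Min [KM]).** *A complete reversible Finsler manifold of constant flag curvature $1$ is Riemannian.*

For Jacobi fields, cut loci and Riccati comparison in Finsler geometry, see [Sh2].

### 1.3 Heuristic proof overview

Move the flash from $p$ to a nearby point $x$. At time $\pi$ the rays form a small wavefront near $q$. By the Raychaudhuri equation, excess Ricci curvature and shear both make the rays focus early. Averaging over directions shows that the size of this wavefront is controlled by the mean distance by which the rays overshoot.

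Now add the overshoots of two opposite rays. Reversibility makes the sum a conserved quantity. If it vanishes to infinite order at $p$, a maximum principle shows that it vanishes nearby, and constant curvature spreads over $M$. Otherwise its leading Taylor coefficient solves a linear problem on $T_pM$. We call such a solution a *seed*, and we exclude seeds in the three cases of Theorem 1.

## 2 Nearly refocusing Jacobi equations

Consider the $m\times m$ matrix equation

$$J''+(I+Q(t))J=0,\qquad 0\le t\le\pi,\qquad Q=Q^T,\quad \operatorname{tr}Q\ge0 .$$

In this section $Q$ ranges over a bounded subset of $C^\infty$, and its supremum norm $\|Q\|$ is small. Constants may depend on this subset. We use the standard interpolation inequality

$$\|f\|_{C^k}\le C_{k,\epsilon}\|f\|_{L^1}^{1-\epsilon},\qquad 0<\epsilon<1,\tag{1}$$

which holds on bounded subsets of $C^\infty$ of a compact interval or a sphere.

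Let $J_1,J_2$ be the solutions with

$$J_1(0)=0,\quad J_1'(0)=I,\qquad J_2(\pi)=0,\quad J_2'(\pi)=-I .$$

Put $U_i=J_i'J_i^{-1}$. Define $\Sigma=U_1-\cot t\,I$ on $(0,\pi/2]$ and $\Sigma=U_2-\cot t\,I$ on $(\pi/2,\pi)$. This matrix is symmetric, extends smoothly to each closed half-interval, and vanishes at $0$ and $\pi$. It satisfies

$$(\sin^2t\;\Sigma)'=-\sin^2t\,(\Sigma^2+Q).\tag{2}$$

The trace of (2) is the Raychaudhuri equation. Integrating it gives the *defect*

$$D[Q]:=\operatorname{tr}(U_2-U_1)(\tfrac\pi2)=\int_0^\pi\sin^2t\,\big(\operatorname{tr}Q+|\Sigma|^2\big)\,dt\ \ge0 .\tag{3}$$

### 2.1 Simple example: constant excess curvature

If $Q=\kappa I$, then $J_1(\pi)=-\frac\pi2\kappa I+O(\kappa^2)$ and $D=\frac\pi2m\kappa+O(\kappa^2)$. Here the defect controls $Q$, and to leading order it can be read off at time $\pi$. Both features persist in general.

### 2.2 Defect lemma

**Lemma 1.** *There is $\theta\in(0,1)$ such that*

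$$\|Q\|\le CD^\theta,\qquad D\le C|J_1(\pi)|,\qquad D=-\operatorname{tr}J_1(\pi)+O\big(|J_1(\pi)|^{1+\theta}\big).$$

*Proof.* By (3), $\int|\Sigma|^2\le Cs+CD/s^2$ for small $s>0$. Hence $\int|\Sigma|^2\le CD^{1/3}$. By (1), $\|\Sigma\|_{C^1}\le CD^{1/12}$ on each half-interval. Since $\Sigma$ vanishes at $0$ and $\pi$, equation (2) gives the first claim with $\theta=1/12$.

The Wronskian $J_2'^TJ_1-J_2^TJ_1'$ is constant. Evaluating it at $\pi/2$ and at $\pi$ gives

$$\big(J_2^T(U_2-U_1)J_1\big)(\tfrac\pi2)=-J_1(\pi).$$

Since $J_i(\pi/2)=I+O(\|Q\|)$, we obtain $D=-\operatorname{tr}J_1(\pi)+O(\|Q\|\,|J_1(\pi)|)$. The other two claims follow. ∎

### 2.3 Sliding lemma

**Lemma 2.** *Let $Q$ be defined on a neighborhood of $[0,\pi]$ and depend smoothly on $x\in\mathbb R^n$. If $D[Q]=O(|x|^j)$ with $j$ even, then*

$$\frac d{ds}\Big|_{s=0}D[Q(\cdot+s)]=O(|x|^j).$$

*Proof.* Both $\operatorname{tr}Q$ and $|\Sigma|^2$ are nonnegative, so their lowest Taylor terms in $x$ are nonnegative and cannot cancel in (3). Thus, for every $t\in[0,\pi]$, the function $\operatorname{tr}Q$ vanishes to order $j$ at $x=0$, and $\Sigma$ vanishes to order $j/2$. By (2), $Q$ also vanishes to order $j/2$. The same then holds for their $t$-derivatives.

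The derivative $\dot\Sigma$ with respect to $s$ vanishes at $0$ and $\pi$, and solves

$$(\sin^2t\;\dot\Sigma)'=-\sin^2t\,(\Sigma\dot\Sigma+\dot\Sigma\Sigma+Q').$$

Gronwall's inequality gives $\|\dot\Sigma\|\le C\|Q'\|=O(|x|^{j/2})$. The derivative of $D$ is $\int\sin^2t\,(\operatorname{tr}Q'+2\langle\Sigma,\dot\Sigma\rangle)\,dt$, which is therefore $O(|x|^j)$. ∎

## 3 Averaging over directions

Let $H(\eta)$ be a smooth, strongly convex, even norm on $\mathbb R^n$. It will be the dual of a tangent norm. Write

$$v=\nabla H,\qquad g^{kl}=\tfrac12(H^2)_{kl}=HH_{kl}+v^kv^l,\tag{4}$$

where subscripts on $H$ denote $\eta$-derivatives. Let $g_{kl}$ be the inverse matrix. From now on, "homogeneous in $\eta$" means positively homogeneous of degree one. Norms and integrals of such functions are taken on the sphere $|\eta|=1$.

### 3.1 Hilbert's operator

For $u$ homogeneous in $\eta$, set

$$\mathcal Lu=Hg_{kl}\,\partial_{\eta_k}\partial_{\eta_l}u=\operatorname{tr}_{\eta^\perp}\big((\nabla^2H)^{-1}\nabla^2u\big),\qquad d\mu=\det\nolimits_{\eta^\perp}(\nabla^2H)\,d\eta .$$

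This is the operator in Hilbert's proof of the Brunn–Minkowski inequality. We use his result [Hi] (see also [KoM]) that *$\mathcal L$ is elliptic on the sphere, is symmetric in $L^2(\mu)$, and has exactly the linear functions as its kernel.*

Since $\mathcal LH=m$, symmetry gives

$$\int H\,\mathcal Lu\,d\mu=m\int u\,d\mu .\tag{5}$$

If $u$ is orthogonal to the linear functions in $L^2(d\eta)$, then

$$\|u\|_{L^1}\le C\|\mathcal Lu\|_{L^1}.\tag{6}$$

To see this, let $f$ be $\operatorname{sign}u$ minus its projection onto the linear functions. By the Fredholm alternative and $W^{2,r}$ estimates with $r>m$, the equation $\mathcal Lw\,d\mu=f\,d\eta$ has a solution with $|w|\le C$. Then $\int|u|\,d\eta=\int w\,\mathcal Lu\,d\mu$. The kernel does not depend on $H$, so $C$ is uniform over compact smooth families of norms.

### 3.2 Barrier lemma

Now let functions depend also on $x\in\mathbb R^n$, and put $s=|x|^2/2$. The operator $\mathcal L$ acts only on $\eta$.

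**Lemma 3.** *Let $Z=a\cdot\partial_x+b\cdot\partial_\eta$ be a smooth vector field. Let $A$ and $N>0$ be smooth and homogeneous in $\eta$, with $ZA=ZN=0$. Let $w(s)>0$ be smooth and satisfy $sw'\ge Kw$, where $K>0$.*

*Suppose $A/(Nw)$ has a positive local maximum at a point with $x\ne0$ and $|\eta|=1$. Then $\langle x,a\rangle=0$ there. Let $\partial_\zeta$ be the $\eta$-derivative in the fixed direction $\zeta=x/|x|$. If at that point*

$$Z\langle x,a\rangle\le C_0,\qquad \langle x,\partial_\zeta a\rangle\ge|x|/C_0,\tag{7}$$

*then*

$$\mathcal LA\le\Big(\frac{\mathcal LN}{N}-cK\Big)A$$

*there. The constant $c>0$ depends only on $C_0$ and an upper bound for $\nabla^2H$.*

*Proof.* Let $\lambda$ be the maximum value and put $\psi=A-\lambda Nw$. At the given point, $\psi=0$, $d\psi=0$ and $\operatorname{Hess}\psi\le0$. We have identically

$$Z\psi=-k\langle x,a\rangle,\qquad k=\lambda Nw'>0 .$$

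So $\langle x,a\rangle=0$ at the point. Differentiating once more gives

$$ZZ\psi=-kZ\langle x,a\rangle,\qquad \partial_\zeta Z\psi=-k\langle x,\partial_\zeta a\rangle .$$

The Cauchy–Schwarz inequality for $-\operatorname{Hess}\psi$ now yields

$$-\partial_\zeta^2\psi\ge k|x|^2/C_0^3\ge2KA/C_0^3 .$$

The matrix $\nabla_\eta^2\psi$ is nonpositive and annihilates $\eta$, so $\mathcal L\psi\le-cKA$. Finally, $\mathcal LA=\mathcal L\psi+\lambda w\,\mathcal LN$. ∎

### 3.3 Seeds

Let $X=v(\eta)\cdot\partial_x$. This field generates the geodesic flow of the normed space whose dual norm is $H$.

**Definition.** A *seed* for $H$ is a smooth function $P(x,\eta)$, defined for $\eta\ne0$, which is a homogeneous polynomial of even degree $j\ge2$ in $x$, is even and homogeneous in $\eta$, and satisfies

$$XP=0,\qquad X\mathcal LP=0,\qquad \mathcal LP\ge0,\qquad\mathcal LP\not\equiv0 .\tag{8}$$

The definition is invariant under linear changes of $x$, with $\eta$ transforming as a covector.

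## 4 Geometry: the maximal diameter theorem

Let $M$ be complete, connected and reversible, with $\mathrm{Ric}\ge m$. Then $M$ is compact. Let $\phi_t$ be the Hamiltonian flow of the dual norm on $T^*M\setminus0$. It is homogeneous, preserves the Liouville form, and projects to unit-speed geodesics.

In a parallel orthonormal normal frame along a geodesic, the Jacobi equation has the form of Section 2. Call $p$ a *pole* if $Q=0$ on $[0,\pi]$ along every geodesic leaving $p$. The set of poles is closed. At a pole $J_1(\pi)=0$ in every direction, so all these geodesics meet at one point at time $\pi$.

### 4.1 The ends of a diameter are poles

This step is the maximum principle argument familiar from the Riemannian case [Es].

**Lemma 4.** *If $d(p,q)=\pi$, then $p$ is a pole.*

*Proof.* Put $f_1=d(p,\cdot)$ and $f_2=\pi-d(\cdot,q)$, so that $f_1\ge f_2$. Their coincidence set in $M\setminus\{p,q\}$ is closed and nonempty. Each of its points is interior to a minimizing geodesic from $p$ to $q$, so both functions are smooth nearby.

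For a function whose differential has unit norm, the trace of the shape operator of its level sets has the form

$$\mathcal Tf=g^{kl}(z,df)\,\partial_k\partial_lf+\beta(z,df),$$

with $\beta$ smooth. Riccati comparison gives

$$\mathcal Tf_1\le m\cot f_1\le m\cot f_2\le\mathcal Tf_2 .\tag{9}$$

Hence $e=f_1-f_2\ge0$ satisfies $g^{kl}(z,df_1)\,\partial_k\partial_le\le C|de|$. By the strong maximum principle, the coincidence set is open. Therefore $f_1=f_2$ everywhere.

It follows that every geodesic from $p$ minimizes until it reaches $q$, and that equality holds in (9). The matrix $\Sigma=U_1-\cot t\,I$ is then trace-free on $(0,\pi)$. The trace of (2) gives $\Sigma=0$, and (2) gives $Q=0$. ∎

### 4.2 The wavefront near a pole

In Sections 4.2–4.5, $p$ is any pole and $q$ is the point where its geodesics meet. Choose coordinates $x$ centered at $p$ and $y$ centered at $q$. Write $H_1(x,\xi)$ and $H_2(y,\eta)$ for the dual norm in these charts, and let $(y,\eta)=\phi_\pi(x,\xi)$.

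At $x=0$, the map $\xi\mapsto\eta$ is a homogeneous injective immersion of $\mathbb R^n\setminus0$ into itself, hence a diffeomorphism. For small $x$ we may therefore use $(x,\eta)$ as coordinates. Define the generating function

$$S(x,\eta)=\langle\eta,y\rangle .$$

Since $\eta\cdot dy=\xi\cdot dx$, we have $\xi=\partial_xS$ and $y=\partial_\eta S$. Conservation of the norm becomes

$$H_1(x,\partial_xS)=H_2(\partial_\eta S,\eta).\tag{10}$$

Split off the linear part:

$$S(x,\eta)=\langle\sigma(x),\eta\rangle+u(x,\eta),$$

where $u(x,\cdot)$ is orthogonal to the linear functions. Both $\sigma$ and $u$ are smooth and vanish at $x=0$. Let $\mathcal L_y$ be Hilbert's operator for $H_2(y,\cdot)$. Let $D(x,\eta)$ be the defect of the corresponding geodesic, which is smooth by (3).

**Lemma 5.** *For small $x$, put $\delta(x)=\|u(x,\cdot)\|_{L^1}$. Then*

$$\mathcal L_{\sigma(x)}u=D+O(\delta^{1+\theta/2}),\tag{11}$$

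$$\delta\le C\int D\,d\eta\le C'\int u\,d\mu,\tag{12}$$

*where $\mu$ is the measure of $H_2(\sigma(x),\cdot)$.*

*Proof.* Normalize $H_2(y,\eta)=1$ and put $B=\nabla_\eta^2u$. Vary the initial unit covector with $x$ fixed, and let $Y$ be the resulting Jacobi field. The variation of $y$ is $Y(\pi)$. The variation of $\eta$ is $g(Y'(\pi),\cdot)+O(|Y(\pi)|)$, where $g$ is the fundamental tensor at the terminal velocity.

Differentiating $y=\partial_\eta S$ therefore gives

$$J_1(\pi)=\hat B\,J_1'(\pi)+O(|B|\,|J_1(\pi)|),$$

where $\hat B$ is $B\circ g$ acting on the normal space $\ker\eta$. In particular, $|J_1(\pi)|$ and $|B|$ are comparable for small $x$.

Now $J_1'(\pi)=-I+O(\|Q\|)$ and $\operatorname{tr}\hat B=\mathcal L_yu$. By Lemma 1,

$$\mathcal L_yu=D+O(|B|^{1+\theta}).$$

Replacing $y=\sigma(x)+\partial_\eta u$ by $\sigma(x)$ costs $O(\|u(x,\cdot)\|_{C^2}^2)$. Interpolation (1) gives (11).

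By (6) and (11), $\delta\le C\int D+C\delta^{1+\theta/2}$. By (5) and (11), $\int D\le C\int u\,d\mu+C\delta^{1+\theta/2}$. Since $\delta\to0$ as $x\to0$, both error terms can be absorbed. ∎

Suppose $u$ vanishes to a finite order $j$ at $x=0$, with leading Taylor term $u_j\not\equiv0$. By (11), the leading term of $D$ is

$$D_j=\mathcal L_0u_j .\tag{13}$$

It is nonzero by (6), and nonnegative by (3). Thus $j$ is even.

So in every case $u=O(|x|^2)$, and $\xi=d\sigma(0)^T\eta$ at $x=0$. After a linear change of $x$ we may assume $d\sigma(0)=I$. Equation (10) then gives $H_1(0,\cdot)=H_2(0,\cdot)$. We call this norm $H$. It is the dual of $F_p$.

### 4.3 A conserved quantity

By reversibility, $\check S(x,\eta)=-S(x,-\eta)$ also solves (10). Set

$$A=S-\check S=u(x,\eta)+u(x,-\eta).$$

Subtracting the two equations gives the exact identity

$$ZA=0,\qquad Z=a\cdot\partial_x+b\cdot\partial_\eta,\tag{14}$$

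where

$$a=\int_0^1\partial_\xi H_1(x,\partial_x\check S+\tau\,\partial_xA)\,d\tau,\qquad b=-\int_0^1\partial_yH_2(\partial_\eta\check S+\tau\,\partial_\eta A,\eta)\,d\tau .$$

These coefficients are smooth for small $x$, because $\partial_xA=0$ at $x=0$. The field $Z$ is invariant under positive scaling of $\eta$, and $a(0,\eta)=v(\eta)$.

The measure $\mu$ is even, so (12) implies

$$\delta(x)\le C\int D\,d\eta\le C'\max_{|\eta|=1}A(x,\eta).\tag{15}$$

### 4.4 Finite order produces a seed

**Lemma 6.** *If $u$ vanishes to finite order at $x=0$, then $H$ has a seed.*

*Proof.* Take $P(x,\eta)=u_j(x,\eta)+u_j(x,-\eta)$. The terms of degree $j-1$ in (14) give $XP=0$. By (13),

$$\mathcal LP=D_j(x,\eta)+D_j(x,-\eta),$$

which is nonnegative and nonzero.

In the coordinates $(x,\eta)$, the geodesic flow is generated by $(v(\eta)+O(|x|))\cdot\partial_x+O(1)\cdot\partial_\eta$. The derivative of $D$ along the flow is therefore $XD_j+O(|x|^j)$. The flow acts on $Q$ by translation in $t$, so Lemma 2 says that this derivative is $O(|x|^j)$. Hence $XD_j=0$. Since $v$ is odd, $X\mathcal LP=0$. ∎

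### 4.5 Infinite order propagates

**Lemma 7.** *If $u$ vanishes to infinite order at $x=0$, then all points near $p$ are poles.*

*Proof.* Along $x=0$, the field $Z$ is transverse to the hypersurface $\langle x,v(\eta)\rangle=0$. Solve $ZN=0$ with $N=|\eta|$ on this hypersurface. This gives a smooth positive function, homogeneous in $\eta$, for $s=|x|^2/2\le s_0$, provided $s_0$ is small.

Suppose $A>0$ somewhere in $s<s_0$, and put $w=s^K/(s_0-s)$. The ratio $A/(Nw)$ tends to zero uniformly as $s\to0$ and as $s\to s_0$. It therefore attains a positive maximum at a point with $x\neq0$ and $|\eta|=1$.

There $\langle x,a\rangle=0$, so $\langle\zeta,v\rangle=O(|x|)$. By (4),

$$\langle x,\partial_\zeta a\rangle=|x|\Big(\frac{g^{kl}\zeta_k\zeta_l}{H}+O(|x|)\Big).$$

Thus (7) holds with $C_0$ independent of $K$, if $s_0$ is small. Lemma 3 gives

$$\mathcal L_{\sigma(x)}A\le(C-cK)A .$$

On the other hand, (11) and (15) give

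$$\mathcal L_{\sigma(x)}A\ge-C\delta(x)\ge-C'\max_{|\eta'|=1}A(x,\eta')\ge-C''A .$$

The last step holds because $A/N$ is maximal in $\eta$ at our point. None of the constants depends on $K$, so a large $K$ gives a contradiction.

Hence $A\le0$ for $s<s_0$. By (15), $D=0$ there. By Lemma 1, $Q=0$ along all geodesics leaving these points. ∎

### 4.6 Rigidity

**Theorem 2.** *Let $(M^n,F)$ be complete, connected and reversible, with $\mathrm{Ric}\ge n-1$ and $d(p,q)=\pi$. If the dual norm of $F_p$ has no seed, then $(M,F)$ is the unit sphere.*

*Proof.* Let $\mathcal O$ be the interior of the set of poles. Lemmas 4, 6 and 7 show that $p\in\mathcal O$.

Let $p'$ lie in the closure of $\mathcal O$. Then $p'$ is a pole, and we can construct $u$ near $p'$. By (12), $u(x,\cdot)=0$ for all nearby $x\in\mathcal O$. Since $\mathcal O$ is open, all derivatives of $u$ vanish there, and by continuity they vanish at $p'$. Lemma 7 gives $p'\in\mathcal O$.

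Thus $\mathcal O=M$, and the flag curvature is identically $1$. By the Kim–Min theorem, $F$ is Riemannian. A spherical space form of diameter $\pi$ is the unit sphere. ∎

## 5 Exploring the seed equations

### 5.1 Example: the Euclidean norm

For $H=|\eta|$, the operator $\mathcal L$ is $\Delta_{S^m}+m$. The function $P=|x\wedge\eta|^j|\eta|^{1-j}$ satisfies $XP=0$. If $\alpha$ is the angle between $x$ and $\eta$, then

$$\mathcal LP=|x|^j\big(j(j+m-2)\sin^{j-2}\alpha\cos^2\alpha+(m-j)\sin^j\alpha\big).$$

This is nonnegative for $2\le j\le m$. So positivity and conservation alone cannot exclude seeds. We also need the condition $X\mathcal LP=0$, which came from the sliding lemma.

### 5.2 Seeds are trace-free and almost divergence-free

Let $P$ be a seed for any $H$. By (4), $Hg_{il}H_{ik}=\delta_l^k-\eta_lv^k/H$. Expand $\mathcal L(XP)-X\mathcal LP=0$, using Euler's identity and $XP=0$. The result is

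$$\mathcal DP:=2\,\partial_{\eta_k}\partial_{x^k}P+(Hg_{il}H_{ilk})\,\partial_{x^k}P=0 .\tag{16}$$

Expanding $\mathcal D(XP)-X\mathcal DP=0$ then gives

$$H_{kl}\,\partial_{x^k}\partial_{x^l}P=0,\qquad\text{and hence}\qquad g^{kl}(\eta)\,\partial_{x^k}\partial_{x^l}P=0 .\tag{17}$$

Since $XP=0$, the polynomial $P(\cdot,\eta)$ is determined by its restriction to $\eta^\perp$. Identify $\eta^\perp$ with $T^*_\eta S^m$. Then $P$ becomes a symmetric contravariant $j$-tensor $T$ on $S^m$. Give $S^m$ the Riemannian metric $h=\nabla^2H|_{\eta^\perp}$.

Equation (17) says that $T$ is trace-free. For a function $f(\eta)$ of degree zero, $\mathcal D(fP)=f\,\mathcal DP+2\nabla f\cdot\partial_xP$. So the principal symbol of $\mathcal D$ is a nonzero multiple of that of the divergence. Therefore

$$\operatorname{tr}_hT=0,\qquad|\operatorname{div}_hT|\le C|T| .\tag{18}$$

### 5.3 Dimension three

We use the index argument from Hopf's theorem on spheres of constant mean curvature [Ho]. On the Riemann surface $(S^2,h)$, a trace-free symmetric $j$-tensor is the real part of a section $\omega$ of the $j$-th power of the canonical bundle. The divergence corresponds to $\bar\partial$, so (18) gives $|\bar\partial\omega|\le C|\omega|$.

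Carleman's similarity principle [MS, §2.3] says that such a section is locally a holomorphic function times a continuous nowhere-vanishing section. If $\omega\not\equiv0$, its zeros are therefore isolated and have positive index. But the bundle has degree $-2j<0$. Hence $T=0$, contradicting (8).

### 5.4 Axially symmetric norms

Suppose $H$ is invariant under $O(n-1)$. The average of a seed over this group is again a seed, so we may take $T$ to be invariant. Write

$$h=dr^2+\varphi(r)^2h_{S^{m-1}},$$

where $r$ is the distance from a fixed point of the action.

Away from the two fixed points, the trace-free symmetric $j$-tensors invariant under the isotropy group form a line. It is spanned by the zonal harmonic $Y_j$ about $\partial_r$, normalized by $Y_j(dr,\dots,dr)=1$. So $T=f(r)Y_j$, with $f$ bounded.

The tensor $Y_j$ is a polynomial with constant coefficients in $\partial_r$ and the metric. Since $\nabla\partial_r=(\varphi'/\varphi)(I-dr\otimes\partial_r)$, we obtain

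$$\operatorname{div}(fY_j)=\Big(f'+\kappa\frac{\varphi'}{\varphi}f\Big)Y_{j-1},$$

where $\kappa$ depends only on $j$ and $m$. To find $\kappa$, test the formula in flat $\mathbb R^m$ on $\nabla^j|z|^{2-m}$, or on $\nabla^j\log|z|$ if $m=2$. This tensor is invariant, trace-free and divergence-free, and it has $f\propto r^{2-m-j}$. Thus $\kappa=j+m-2>0$.

By (18), $|(\varphi^\kappa f)'|\le C|\varphi^\kappa f|$. Also $\varphi^\kappa f\to0$ as $r\to0$. Gronwall's inequality gives $f=0$, contradicting (8).

### 5.5 Nearly Euclidean norms

Suppose $(1+\varepsilon)^{-1}I\le(g^{kl})\le(1+\varepsilon)I$, with $\varepsilon$ small. By (4), $H$ is $O(\varepsilon)$-close to $|\eta|$ in $C^2$ on the sphere. In this subsection constants depend only on $n$.

*The degree is bounded.* By (5) and (8), $P$ is positive somewhere. Hence $P/(H|x|^j)$ attains a positive maximum. Apply Lemma 3 with $Z=X$, $N=H$ and $w=s^{j/2}$. Condition (7) follows from (4). We obtain $0\le\mathcal LP\le(C-cj)P$ at the maximum, so $j\le C/c$.

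*The average over directions is large.* Fix $r>m$. On even functions, $\Delta_{S^m}+m$ is an isomorphism from $W^{2,r}$ to $L^r$. The operator $\mathcal L$ differs from it by $O(\varepsilon)$ in operator norm. So for each $x$ we can solve $\mathcal Lw=\operatorname{sign}P(x,\cdot)$ with $|w|\le C$. Symmetry, positivity of $\mathcal LP$, and (5) give

$$\int|P|\,d\mu=\int w\,\mathcal LP\,d\mu\le C\int P\,d\mu .\tag{19}$$

*The average over starting points is small.* Let $\langle\cdot\rangle$ denote the mean over $|x|=1$. By (17), $\Delta_xP=(\delta^{kl}-g^{kl})\,\partial_{x^k}\partial_{x^l}P$. All norms on polynomials of bounded degree are equivalent, so for each $\eta$,

$$\langle P\rangle=\frac{\langle\Delta_xP\rangle}{j(j+n-2)}\le C\varepsilon\,\langle|P|\rangle .\tag{20}$$

Average (19) over $x$ and apply (20):

$$\int\langle|P|\rangle\,d\mu\le C\varepsilon\int\langle|P|\rangle\,d\mu .$$

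For $\varepsilon\le\varepsilon_n$ this forces $P=0$, contradicting (8).

Sections 5.3–5.5 exclude seeds in all three cases. With Theorem 2, this proves Theorem 1. ∎

## 6 Conclusion

For reversible Finsler three-manifolds, the maximal diameter theorem holds exactly as it does in Riemannian geometry. Three limits of the argument should be noted.

1. **Arbitrary norms in higher dimensions.** We have not decided whether seeds exist for $n\ge4$, so the unrestricted problem is not settled here in those dimensions. By Theorem 2, any counterexample has a seed at each end of every diameter.

2. **Smoothness.** The proof uses Taylor expansions of every order. It makes no claim about metrics of finite differentiability.

3. **Reversibility.** It supplies the second solution of (10), and hence the conserved quantity. Katok's metrics show that the conclusion fails without it.
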